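\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Engineering SU($N$)-Symmetric Hubbard Models with Split Doublons\\ of Shielded Dipolar Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave-shielded polar molecules can realize SU($N$)-symmetric extended Hubbard models with a tunable on-site interaction $U$. In existing proposals the doublon is a pair in one well. It decays at the full collisional rate, and $U$ is tied to the shielding field or the lattice depth. We show that the same model arises when each site is a double well and the doublon has one molecule in each well. The interwell tunneling $J$ then takes $U$ through zero at fixed in-plane tunneling, off-site interactions and microwave field, with no field-linked state. From a tight-binding bilayer we obtain every Hubbard parameter in closed form, and we prove an error bound for the dynamics that is uniform in system size, filling and $N$. The doublon linewidth is reduced by about $(2J/U_w)^2$, where $U_w$ is the repulsion within a well. This is two orders of magnitude for representative parameters. Asymmetric wells can tune away the correlated hopping, and sites with $K$ wells extend the model to $K$ molecules per site.
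\end{abstract}
\maketitle

Cold particles in optical lattices realize Hubbard models whose parameters are set by external fields \cite{Jaksch,Dutta}. Polar molecules add forces that reach across several sites, and itinerant molecular lattice gases now exist in the laboratory \cite{Carroll}.

The main obstacle has been that two molecules are lost when they meet. Microwave shielding counters this with a repulsive barrier \cite{Shield} and has led to degenerate Fermi and Bose gases \cite{Gases}. A second microwave field can weaken, cancel or reverse the dipolar tail \cite{Double}. The nuclear spins barely take part in these interactions, which gives an approximate SU($N$) symmetry \cite{SUN}.

Three recent works show how such molecules can acquire a finite on-site interaction $U$. Li \emph{et al.}\ \cite{Li} use the Rabi frequency to tune a field-linked dimer through resonance. They find a linewidth $\Gamma/h=8$--$18$~Hz at tunneling $t/h=177$~Hz. Stewart-Wiese \emph{et al.}\ \cite{SW} locate such zero crossings as a function of lattice depth. P\'erez \emph{et al.}\ \cite{Perez} control the on-site and off-site interactions of doubly shielded molecules, relative to $t$, by varying lattice depth and dipole moment together. In all three the doublon occupies a single well. It therefore suffers the full collisional loss, and its tunneling amplitudes are fixed by the pair wavefunction. Reaching $U=0$ also requires enough attraction to cancel the repulsive core.

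In this Letter we lift these restrictions by splitting each site into two wells. Each molecule of a doublon sits in its own well and blocks the motion of the other. This costs kinetic energy, which a weak dipolar attraction can balance. The lattice then controls $U$, and the loss is suppressed by a factor that multiplies whatever the shielding achieves.

Several ingredients are known. Interlayer dipolar pairs were studied in Refs.~\cite{Bilayer}, and rung bases, including empty--singlon--doublon models, are standard for $t$-$J$ ladders and bilayers \cite{Rung}. Hopping of the form $t,Zt,Z^2t$ occurs in Hirsch's dynamic Hubbard model \cite{Hirsch} and is a case of Duan's general Hubbard model \cite{Duan}. Our contribution is to combine them into a low-loss SU($N$) doublon with separate controls and a proved error bound.

We consider fermionic or bosonic molecules with spin $\alpha=1,\dots,N$ on a two-dimensional lattice with spacing $a$ and $z$ neighbors per site. Site $i$ has two wells, $\sigma=1,2$, a distance $d$ apart along the normal, as in atomic bilayer experiments \cite{Exp}. As in Ref.~\cite{Li}, all couplings are taken to be spin independent. Our starting point is
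\begin{align}
H={}&\sum_iH_i-t\sum_{\langle i,j\rangle,\sigma,\alpha}\big(b^\dagger_{i\sigma\alpha}b_{j\sigma\alpha}+{\rm h.c.}\big)\notag\\
&+\sum_{i<j}\big(V_{ij}n_in_j+V'_{ij}m_im_j\big),\label{H}\\
H_i={}&-J\sum_\alpha\big(b^\dagger_{i1\alpha}b_{i2\alpha}+{\rm h.c.}\big)+V_\perp n_{i1}n_{i2}\notag\\
&+\frac{U_w}{2}\sum_\sigma n_{i\sigma}(n_{i\sigma}-1).\notag
\end{align}
Here $n_i=n_{i1}+n_{i2}$ and $m_i=n_{i1}-n_{i2}$. The interaction across a site is $V_\perp$, and $V_{ij}\pm V'_{ij}$ are the intralayer and interlayer couplings between sites. We keep up to two molecules per well. A pair sharing a well has energy $U_w>0$ and width $\Gamma_w\ll U_w$. We work where $U_w$ is the largest scale, the regime usually regarded as hard core \cite{SW}.

A monomer occupies the orbital $b_+$, where $b_\pm=(b_1\pm b_2)/\sqrt2$, and has energy $-J$. For $U_w\to\infty$, two molecules on a site are frozen and have energy $V_\perp$. Hence
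\begin{equation}
U\simeq 2J+V_\perp .
\end{equation}
An attraction $V_\perp<0$ thus gives a zero crossing. A repulsion works too if the monomers are loaded into the antibonding orbital, which amounts to $J\to-J$. We allow both signs of $J$.

The single site can be solved at finite $U_w$ (see the Supplemental Material). A prescribed $U$ is obtained by choosing
\begin{equation}
2J=\frac{U-V_\perp}{1-x},\qquad x=\frac{U-V_\perp}{U_w-U}.\label{J}
\end{equation}
The small number $x$ is the amplitude for the two molecules to share a well, relative to that for being split. We call this pair the dimer. Its spin state is antisymmetric for fermions and symmetric for bosons, as for an ordinary doublon. To first order in $\Gamma_w$ its linewidth is
\begin{equation}
\Gamma=\frac{x^2}{1+x^2}\,\Gamma_w .\label{Gamma}
\end{equation}

Let $P$ project onto the states in which every site is empty or holds a monomer or a dimer. Up to a chemical potential, $PHP$ equals
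\begin{align}
H_{\rm eff}={}&-t\sum_{\langle i,j\rangle,\alpha}\big(F^\dagger_{i\alpha}F_{j\alpha}+{\rm h.c.}\big)\notag\\
&+\frac U2\sum_in_i(n_i-1)+\sum_{i<j}V_{ij}n_in_j,\label{Heff}\\
F^\dagger_{i\alpha}={}&f^\dagger_{i\alpha}\big(\Pi^{(0)}_i+Z\,\Pi^{(1)}_i\big),\quad Z=\frac{1+x}{\sqrt{2(1+x^2)}}.\notag
\end{align}
Here $f^\dagger_{i\alpha}$ creates a particle in a single effective orbital, and $\Pi_i^{(n)}$ projects onto $n_i=n$. This is the monomer--dimer Hamiltonian of Ref.~\cite{Li}. Its conversion amplitude $T$, exchange amplitude $T'$ and monomer ($M$) and dimer ($D$) couplings are now explicit:
\begin{equation}
T=Zt,\quad T'=Z^2t,\quad V_{MM}=\frac{V_{DM}}2=\frac{V_{DD}}4=V_{ij}.
\end{equation}
Neither $t$ nor any $V_{ij}$ contains $J$. Scanning $U$ by $\delta U$ changes $Z$ only by about $\delta U/(\sqrt2U_w)$.

The projection needs justification, because the retained states are not isolated in energy. A split pair with the opposite spin symmetry lies only $J_{\rm ex}=2Jx\simeq4J^2/U_w$ above the dimer, and this gap closes together with the loss. Reflection between the layers resolves the difficulty. The unwanted pair is odd under reflection, whereas all retained states are even. A hop that creates it must leave an odd monomer behind, which is detuned by $2J$.

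This selection rule leads to a many-body bound. Suppose that $|U|\le|J|$ and $U_w\ge16|J|$, and set
\begin{equation}
g=|U|+6zt+16\max_i\sum_j\big(|V_{ij}|+|V'_{ij}|\big).\label{g}
\end{equation}
The sum converges for dipolar interactions in two dimensions. For every initial state in the range of $P$, every time $\tau\ge0$, and every number-conserving observable $O$ on $k$ sites,
\begin{equation}
\big|\langle O\rangle_{H}(\tau)-\langle POP\rangle_{H_{\rm eff}}(\tau)\big|\le8k\|O\|\,\epsilon\,e^{8\epsilon+8g\tau/\hbar},\label{bound}
\end{equation}
with $\epsilon=g/|J|$. At fixed $U/t$, $V_{ij}/t$, $V'_{ij}/t$ and $t\tau/\hbar$, the error vanishes as $t/|J|$. It does so uniformly in lattice size, filling and $N$, however small $J_{\rm ex}$ is. For dipoles the nearest-neighbor coupling is of order $|J|(d/a)^3$, so $(d/a)^3$ must also be small.

The constants in Eq.~\eqref{bound} are too generous to be useful at $|J|\sim10t$, where perturbation theory gives a better estimate. At leading order in $1/J$ and for $U_w\to\infty$, tunneling admixes discarded states with probability at most $3t^2/16J^2$ per bond. The resulting terms on a bond have norm at most $t^2/2|J|$. Three-site terms of the same order can create odd pairs two at a time, so these may accumulate at late times unless $t\ll J_{\rm ex}$.

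\begin{table}[b]
\caption{Hubbard parameters from Eqs.~\eqref{J}--\eqref{Heff} for the illustrative inputs $U_w/h=6$~kHz, $V_\perp/h=-400$~Hz and $t/h=25$~Hz. Only $J$ is varied.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$U/t$&$J/h$ (Hz)&$T/t$&$T'/t$&$\Gamma/\Gamma_w$\\ \hline
$-4$&158&0.74&0.55&0.0024\\
0&214&0.75&0.57&0.0044\\
10&366&0.78&0.61&0.013
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows an operating regime, with $U_w$ of the size found for NaCs \cite{SW,Perez}. A change of $J$ by a factor of $2.3$ takes the system from attraction to strong repulsion. The two perturbative estimates above stay below $0.5\%$ and $0.08t$. For point dipoles along the normal and $d=a/2=266$~nm, the chosen $V_\perp$ corresponds to an induced moment of $0.16$~D and a nearest-neighbor coupling of $0.04|V_\perp|\approx0.6t$. For comparison, bringing a single NaCs well to $U\approx0$ takes about $0.5$~D \cite{Perez}. Orbital widths and the shielding core will modify the point-dipole values.

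At resonance, Eq.~\eqref{Gamma} gives
\begin{equation}
\frac\Gamma t\le\Big(\frac{V_\perp}{t}\Big)^2\frac{t\,\Gamma_w}{U_w^2}.\label{scaling}
\end{equation}
At fixed $V_\perp/t$, $U_w$ and $\Gamma_w$, the loss per tunneling time falls in proportion to $t$. For a single-well doublon it grows as $1/t$. As a benchmark, suppose that $\Gamma_w$ equals the width found in Ref.~\cite{Li}. The middle row of Table~\ref{tab} then has $\Gamma/t=0.0014$--$0.003$, compared with $0.045$--$0.10$ there. This thirtyfold gain already includes the cost of slower tunneling.

An energy offset between the wells provides a further control. Let the monomer have amplitudes in the ratio $1:r$ in the two wells, and let only layer 1 allow in-plane tunneling. The hopping keeps the form of Eq.~\eqref{Heff}, but now $Z\simeq r/\sqrt2$. There is an $r\in(1,\sqrt2)$ at which
\begin{equation}
T=T'=t
\end{equation}
exactly. For $N=2$ fermions this gives the hopping and on-site terms of the conventional Fermi--Hubbard model. The offset breaks the reflection symmetry, so this variant needs the stricter condition $g\ll J_{\rm ex}$.

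The construction also goes beyond dimers. Take $K$ hard-core wells per site with equal mutual tunneling $J>0$ and equal mutual interaction $V_\perp$. Equation~\eqref{Heff} then holds for all $n_i\le K$, with
\begin{equation}
F^\dagger_{i\alpha}=f^\dagger_{i\alpha}\sqrt{1-n_i/K},\qquad U=2J+V_\perp .\label{K}
\end{equation}
The on-site energy is exactly pairwise. For example, equilateral triangles stacked along the axis of a circular microwave give an SU(3) fermion chain with its complete on-site Fock space, although no well is ever shared.

In summary, double-well sites turn a hard-core molecular gas into an SU($N$)-symmetric extended Hubbard model with long-lived doublons. The interwell barrier sets $U$, the in-plane lattice sets $t$, the dipolar tail sets $V_{ij}$, and the well asymmetry sets $T/t$. These results hold within the tight-binding model \eqref{H}, which assigns loss only to shared wells and omits density-assisted corrections to the bare tunneling. We have not computed $U_w$, $\Gamma_w$ or $V_\perp$, or their residual dependence on the barrier height, for a specific trap. The price of the scheme is a lower energy scale, so the one-body lifetime will ultimately limit the gain in Eq.~\eqref{scaling}.

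Natural applications are those that keep many doublons for many tunneling times, such as dimer superfluidity and attractive SU($N$) models. Applying the two-body methods of Refs.~\cite{SW,Perez} to a double well would supply the inputs for a given molecule.

\clearpage
\section{Supplemental Material}

\subsection{Two-body problem in a double-well site}

The four spatial states of two molecules on a site are
\begin{equation}
|S\rangle,|A\rangle=\frac{|12\rangle\pm|21\rangle}{\sqrt2},\qquad|B_\pm\rangle=\frac{|11\rangle\pm|22\rangle}{\sqrt2}.
\end{equation}
For fermions, $|A\rangle$ carries a symmetric spin state and the other three an antisymmetric one. For bosons the roles are reversed. Under the reflection $1\leftrightarrow2$, the states $|A\rangle$ and $|B_-\rangle$ are odd, and they have energies $V_\perp$ and $U_w$. On the even states $(|S\rangle,|B_+\rangle)$,
\begin{equation}
H_i=\begin{pmatrix}V_\perp&-2J\\-2J&U_w\end{pmatrix}.
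\end{equation}
The dimer is the lower eigenstate,
\begin{equation}
|D\rangle=\frac{|S\rangle+x|B_+\rangle}{\sqrt{1+x^2}},
\end{equation}
and its energy defines $U$ through $E_D=U-2J$. The two rows of the eigenvalue equation read
\begin{equation}
U-V_\perp=2J(1-x),\qquad(U_w-U)x=2J(1-x).
\end{equation}
These are equivalent to Eq.~\eqref{J}. For $|x|<1$ and $U<U_w$ they give $U_w-E_D=(U_w-U)/(1-x)>0$, so this solution is indeed the lower eigenvalue. The state $|A\rangle$ lies above it by
\begin{equation}
J_{\rm ex}=V_\perp-E_D=2Jx=\frac{4J^2}{U_w-E_D}.
\end{equation}

Loss enters through $U_w\to U_w-i\Gamma_w/2$. To first order, $\Gamma=\Gamma_w|\langle B_+|D\rangle|^2$, which is Eq.~\eqref{Gamma}. As in Ref.~\cite{Li}, this is the width of an isolated dimer. In-plane tunneling adds a virtual shared-well probability of order $(t/U_w)^2$ per bond, which is smaller than $x^2$ by a factor of order $(t/J)^2$.

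\subsection{SU($N$) matrix elements}

\subsubsection{Splitting of the Hamiltonian}

Define $h_i=H_i+Jn_i-U\Pi^{(2)}_i$. Let $P_i$ project onto the empty, monomer and dimer states of site $i$, so that $h_iP_i=0$. Up to the conserved term $J\sum_in_i$,
\begin{equation}
H=\sum_ih_i+\sum_Xw_X.\label{split}
\end{equation}
The one- and two-site terms $w_X$ comprise $U\Pi_i^{(2)}$, the in-plane tunneling and the off-site interactions.

Tunneling between two wells acts only if they hold at most three molecules in total. Its norm is therefore at most three times the amplitude, for any $N$ and either statistics. Together with $n_i\le4$, this gives $\sum_{X\ni i}\|w_X\|\le g$, with $g$ from Eq.~\eqref{g}.

\subsubsection{Projected terms}

The tunneling separates into an even and an odd channel,
\begin{equation}
\sum_\sigma b^\dagger_{i\sigma\alpha}b_{j\sigma\alpha}=b^\dagger_{i+\alpha}b_{j+\alpha}+b^\dagger_{i-\alpha}b_{j-\alpha}.
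\end{equation}
The operators $b_{i-\alpha}$ and $m_i$ reverse the reflection parity of site $i$. All retained states are even, so $P_ib_{i-\alpha}P_i=P_im_iP_i=0$.

The operator $b^\dagger_{+\alpha}$ turns an empty site into a monomer. The state $b^\dagger_{+\alpha}b^\dagger_{+\beta}|0\rangle$ has the same norm and spin part as $f^\dagger_\alpha f^\dagger_\beta|0\rangle$. Its spatial part is $(|S\rangle+|B_+\rangle)/\sqrt2$, whose overlap with $|D\rangle$ is $Z$. Hence $P_ib^\dagger_{i+\alpha}P_i=F^\dagger_{i\alpha}$. Since $n_i$ commutes with $P_i$, Eq.~\eqref{Heff} follows.

\subsubsection{Discarded terms}

Write $P_X=\prod_{i\in X}P_i$, $Q_X=1-P_X$ and $h_X=\sum_{i\in X}h_i$. We verify the following condition with $\Delta=|J|$.

\emph{Detuning condition.} For every $X$, the range of $Q_Xw_XP_X$ lies in the spectral subspace $|h_X|\ge\Delta$.

The assumptions $|U|\le|J|$ and $U_w\ge16|J|$ imply
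\begin{equation}
|E_D|\le3|J|,\quad0<J_{\rm ex}\le\tfrac4{13}|J|,\quad|V_\perp|\le\tfrac{43}{13}|J|.
\end{equation}
The odd monomer has $h_i=2J$, and $|A\rangle$ has $h_i=J_{\rm ex}$. The other two discarded pair levels have $h_i\ge U_w-E_D\ge13|J|$. With three molecules, the diagonal energy is $U_w+2V_\perp+3J$ and the interwell tunneling has norm at most $3|J|$. Thus $h_i\ge U_w-2|V_\perp|-6|J|>3|J|$. We call all levels above $3|J|$ high. Three kinds of term lead out of the retained space.

(i) An even hop leaves the donor site empty or with an even monomer, at $h=0$. The acceptor stays even, so it is either retained or high. A discarded outcome has $h_X>3|J|$.

(ii) An odd hop vanishes unless the donor holds a dimer, which it turns into an odd monomer. The acceptor becomes an odd monomer, the pair $|A\rangle$, or high. Then $h_X$ equals $4J$, equals $2J+J_{\rm ex}$, or exceeds $|J|$.

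(iii) The operator $m_i$ annihilates an empty site, makes a monomer odd, and maps a dimer to a multiple of $|B_-\rangle$. So $m_im_j$ leads to $h_X=4J$ or $h_X\ge11|J|$.

In every case $|h_X|\ge|J|$, for both signs of $J$. A stray offset $\eta_im_i$ between the layers is covered by the argument of (iii) and only adds $2\max_i|\eta_i|$ to $g$.

For the perturbative estimates, let $U_w\to\infty$, so that $|D\rangle=(|{+}{+}\rangle-|{-}{-}\rangle)/\sqrt2$. Then $\sum_\alpha\|b_{-\alpha}|D\rangle\|^2=1$, and different $\alpha$ leave orthogonal states for a dimer with definite spin labels. Acting on a monomer of different spin, $b^\dagger_{-\alpha}$ gives squared norm $1/2$. For equal spins it gives $1$ (fermions) or $0$ (bosons). A dimer next to a monomer thus has squared coupling at most $3t^2/4$, at detuning $2J$. A dimer next to a hole has squared coupling $t^2$, at detuning $4J$; superposing its two positions raises this to at most $2t^2$. The largest admixture is therefore $3t^2/16J^2$, and the largest second-order shift is $t^2/2|J|$.

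\subsection{Error bound for the many-body dynamics}

We prove Eq.~\eqref{bound}, with $\epsilon=g/\Delta$ and $H_{\rm eff}=PHP$, for any number-conserving Hamiltonian of the form \eqref{split} that has $h_iP_i=0$ and obeys the detuning condition. The method combines a local Schrieffer--Wolff rotation \cite{BDL} with a Lieb--Robinson estimate \cite{LR}, in the spirit of Ref.~\cite{Gong}. No gap above the retained space is assumed. We set $\hbar=1$.

\subsubsection{Locality estimates}

The \emph{strength} of a sum $Y=\sum_XY_X$ is $\max_i\sum_{X\ni i}\|Y_X\|$. Let $\delta_i(O)$ be the maximum of $\|[y,O]\|$ over operators $y$ on site $i$ with $\|y\|\le1$, and put $L(O)=\sum_i\delta_i(O)$. A number-conserving $O$ on $k$ sites has $L(O)\le2k\|O\|$.

Let $\mathcal E_i(O)$ be the Haar average of $uOu^\dagger$ over the unitaries of site $i$. It commutes with all operators on that site, and $\|O-\mathcal E_i(O)\|\le\delta_i(O)$. In terms of matrix units in the occupation basis, $\mathcal E_i(O)\propto\sum_{pq}e_{pq}Oe_{qp}$. This form shows that the contractions $\mathcal E_i$ commute with each other, also for fermions, because the exchange signs come in pairs. Comparing $O$ with $(\prod_{i\in X}\mathcal E_i)(O)$ gives
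\begin{equation}
\|[Y_X,O]\|\le2\|Y_X\|\sum_{i\in X}\delta_i(O).\label{local}
\end{equation}
A sum $Y$ of strength $\gamma$ therefore obeys
\begin{equation}
\|[Y,O]\|\le2\gamma L(O).\label{comm}
\end{equation}

Next let $M$ consist of arbitrary on-site terms plus a sum $Y$ of strength $\gamma$ with $|X|\le2$, all terms being Hermitian and number conserving. Put $O(s)=e^{iMs}Oe^{-iMs}$ and $Y^{(i)}=\sum_{X\ni i}Y_X$. Evolution under $M-Y^{(i)}$ maps the operators of site $i$ onto themselves, so it preserves $\delta_i$. Duhamel's formula then yields
\begin{equation}
\delta_i(O(s))\le\delta_i(O)+2\int_0^s\|[Y^{(i)},O(s')]\|\,ds'.
\end{equation}
We insert Eq.~\eqref{local}, sum over $i$ and apply Gr\"onwall's inequality. The result is
\begin{equation}
L(O(s))\le e^{8\gamma|s|}L(O).\label{growth}
\end{equation}

\subsubsection{Rotation of the Hamiltonian}

Split each term as $w_X=w_X^{\rm d}+w_X^{\rm od}$, where $w^{\rm od}_X=Q_Xw_XP_X+{\rm h.c.}$, and set $H'=\sum_ih_i+\sum_Xw_X^{\rm d}$. Since $w_X^{\rm d}P=Pw_XP$, we have $H'P=H_{\rm eff}$. Thus $H'$ preserves the retained space and generates the effective dynamics there.

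The detuning condition allows us to define
\begin{equation}
G=\sum_XG_X,\qquad G_X=h_X^{-1}Q_Xw_XP_X-{\rm h.c.}
\end{equation}
Here $\|G_X\|\le\|w_X\|/\Delta$, so $G$ has strength at most $\epsilon$. From $h_XP_X=0$ we get $[G_X,\sum_ih_i]=-w_X^{\rm od}$. Differentiating $e^{\lambda G}(H'+\lambda\sum_Xw_X^{\rm od})e^{-\lambda G}$ with respect to $\lambda$ gives the identity
\begin{equation}
e^GHe^{-G}=H'+R,\quad R=\int_0^1e^{\lambda G}[G,W_\lambda]e^{-\lambda G}d\lambda,
\end{equation}
where $W_\lambda=\sum_X(w_X^{\rm d}+\lambda w_X^{\rm od})$.

Each term of $W_\lambda$ is a convex combination of $w_X$ and $w_X^{\rm d}$, so its norm is at most $\|w_X\|$. Only overlapping sets $X,X'$ contribute to $[G,W_\lambda]$, each with norm at most $2\|w_X\|\|w_{X'}\|/\Delta$. A given site may lie in $X$ or in $X'$, and the terms overlapping a given set have total norm at most $2g$. Hence $[G,W_\lambda]$ has strength at most $8g\epsilon$. Equations~\eqref{comm} and \eqref{growth} now give, for any $O$,
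\begin{align}
\|[R,O]\|&\le16g\epsilon\,e^{8\epsilon}L(O),\\
\|e^{\pm G}Oe^{\mp G}-O\|&\le\|[G,O]\|\le2\epsilon L(O).
\end{align}

\subsubsection{Comparison of the evolutions}

Let $O'(s)=e^{iH's}Oe^{-iH's}$, so that $L(O'(s))\le e^{8gs}L(O)$. The exact evolution is
\begin{align}
e^{iH\tau}Oe^{-iH\tau}={}&e^{-G}e^{i(H'+R)\tau}\big(e^GOe^{-G}\big)\notag\\
&\times e^{-i(H'+R)\tau}e^G .
\end{align}
We reduce it to $O'(\tau)$ in three steps. Dropping the inner rotation costs $2\epsilon L(O)$. Dropping $R$ costs at most
\begin{equation}
\int_0^\tau\|[R,O'(s)]\|\,ds\le2\epsilon\,e^{8\epsilon}\big(e^{8g\tau}-1\big)L(O).
\end{equation}
Dropping the outer rotation costs $2\epsilon e^{8g\tau}L(O)$. The sum is at most $4\epsilon e^{8\epsilon+8g\tau}L(O)$. Taking the expectation value in a retained state and using $L(O)\le2k\|O\|$ proves Eq.~\eqref{bound}.

\subsection{Tunneling parameters for asymmetric wells}

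Let $J>0$, $U_w\ge16J$ and $1/2\le r\le2$. With an offset $J(r-1/r)$, the one-body matrix of a site is, up to a constant,
\begin{equation}
J\begin{pmatrix}r&-1\\-1&1/r\end{pmatrix}.\label{onebody}
\end{equation}
Its ground orbital $\phi=(1,r)/\sqrt{1+r^2}$ has energy zero, and the other orbital has energy $J(r+1/r)$. Consider the pair wavefunction $\psi_{11}=x_1$, $\psi_{12}=\psi_{21}=r$, $\psi_{22}=r^2x_2$. The three components of the Schr\"odinger equation at zero energy give
\begin{gather}
x_1=\frac{2Jr}{U_w+2Jr},\qquad x_2=\frac{2J}{rU_w+2J},\\
V_\perp=-Jr(1-x_2)-\frac Jr(1-x_1).
\end{gather}
The last equation is the resonance condition $U=0$.

We take this resonant site Hamiltonian as $h_i$. The state $|A\rangle$ has energy
\begin{equation}
J_{\rm ex}=V_\perp+J(r+1/r)=J(rx_2+x_1/r)\le J/4 .
\end{equation}
By eigenvalue interlacing with the block $\{|11\rangle,|22\rangle\}$, the other two pair levels are at least $U_w$. The matrix \eqref{onebody} is nonnegative, so three or four molecules have energy at least $U_w+2V_\perp\ge11J$. All discarded states thus lie at or above $J_{\rm ex}>0$, and the detuning condition holds with $\Delta=J_{\rm ex}$ for any perturbation.

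Let $t_1$ be the tunneling in layer 1. The operator $b^\dagger_{1\alpha}$ creates a monomer with amplitude $\phi_1$. It turns a monomer into a dimer with amplitude $(\psi_{11}\phi_1+\psi_{12}\phi_2)/\|\psi\|$. Therefore
\begin{equation}
t=\frac{t_1}{1+r^2},\qquad Z=\frac{x_1+r^2}{\sqrt{x_1^2+2r^2+r^4x_2^2}}.
\end{equation}
The sign of $Z-1$ is that of $r^2(1-x_2^2)-2(1-x_1)$. This equals $-(1-x_1)^2<0$ at $r=1$, and $2(x_1-x_2^2)>0$ at $r=\sqrt2$. By continuity, $Z=1$ in between.

To obtain $U\ne0$, rescale the matrix \eqref{onebody} by $1+\delta J/J$ and count the change among the $w_X$. It annihilates $\phi$ but not $\psi$, so it projects to a pure on-site interaction proportional to $\delta J$, with $U\simeq(r+1/r)\,\delta J$. Since $P_im_iP_i$ no longer vanishes, the three off-site couplings acquire additional terms proportional to $V'_{ij}$.

\subsection{Sites with $K$ wells}

Let the wells be hard core, and let tunneling between sites preserve the well index. Adding $(K-1)Jn$ to the site Hamiltonian gives $h+Un(n-1)/2$, where $U=2J+V_\perp$ and
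\begin{equation}
h=Jn(K-n)-J\sum_{\sigma\ne\sigma',\alpha}b^\dagger_{\sigma\alpha}b_{\sigma'\alpha}.
\end{equation}
Each configuration of $n$ labeled molecules allows $n(K-n)$ moves. Thus $h/J$ is a graph Laplacian, and $h\ge0$. We retain the constant spatial wavefunctions, which have $h=0$. They are the hard-core projections of $n$ molecules in the uniform orbital, and this projection multiplies the squared norm by $\prod_{l=0}^{n-1}(1-l/K)$. Creation and annihilation in the uniform orbital therefore stay within the retained space, with the amplitudes of Eq.~\eqref{K}.

Any other orbital of an orthonormal basis can be chosen real and has $\sum_\sigma u_\sigma=0$. Removing a molecule from it turns the constant wavefunction into a multiple of $\Phi=\sum_{\sigma\,{\rm occupied}}u_\sigma$. For $n$ remaining molecules,
\begin{align}
h\Phi&=J\sum_{\sigma\,{\rm occupied}}\ \sum_{\sigma'\,{\rm empty}}(u_\sigma-u_{\sigma'})\notag\\
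&=J\big[(K-n)\Phi+n\Phi\big]=KJ\,\Phi .
\end{align}
The off-site interaction is $V_{ij}n_in_j$, with $V_{ij}$ the average over pairs of wells, plus terms containing a factor $\sum_\sigma u_\sigma n_\sigma$. Such a factor also maps the constant wavefunction to $\Phi$. Since $h\ge0$ on the partner site, the detuning condition holds with $\Delta=KJ$. Equation~\eqref{bound} follows, with $g$ the strength of the corresponding terms $w_X$.

\begin{thebibliography}{99}
\bibitem{Jaksch} D. Jaksch \emph{et al.}, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{Dutta} O. Dutta \emph{et al.}, Rep. Prog. Phys. \textbf{78}, 066001 (2015).
\bibitem{Carroll} A. N. Carroll \emph{et al.}, Science \textbf{388}, 381 (2025).
\bibitem{Shield} T. Karman and J. M. Hutson, Phys. Rev. Lett. \textbf{121}, 163401 (2018); L. Lassabli\`ere and G. Qu\'em\'ener, \emph{ibid.} \textbf{121}, 163402 (2018).
\bibitem{Gases} A. Schindewolf \emph{et al.}, Nature \textbf{607}, 677 (2022); N. Bigagli \emph{et al.}, Nature \textbf{631}, 289 (2024).
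\bibitem{Double} T. Karman \emph{et al.}, PRX Quantum \textbf{6}, 020358 (2025).
\bibitem{SUN} B. Mukherjee, J. M. Hutson, and K. R. A. Hazzard, New J. Phys. \textbf{27}, 013013 (2025).
\bibitem{Li} J.-L. Li, R. Alhyder, A. Schindewolf, K. R. A. Hazzard, M. Lemeshko, and G. M. Koutentakis, arXiv:2607.27107.
\bibitem{SW} C. Stewart-Wiese, J. Dutta, and J. M. Hutson, arXiv:2607.28533.
\bibitem{Perez} K. P\'erez, J. W. Desroches, K. R. A. Hazzard, and T. Karman, arXiv:2609.20286.
\bibitem{Bilayer} C. Trefzger, C. Menotti, and M. Lewenstein, Phys. Rev. Lett. \textbf{103}, 035304 (2009); S. Gammelmark and N. T. Zinner, arXiv:1308.1844; A. Kruckenhauser \emph{et al.}, arXiv:2001.11792.
\bibitem{Rung} M. Troyer, H. Tsunetsugu, and T. M. Rice, Phys. Rev. B \textbf{53}, 251 (1996); H. Yang, H. Oh, and Y.-H. Zhang, Phys. Rev. B \textbf{110}, 104517 (2024).
\bibitem{Hirsch} J. E. Hirsch, Phys. Rev. Lett. \textbf{87}, 206402 (2001).
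\bibitem{Duan} L.-M. Duan, EPL \textbf{81}, 20001 (2008).
\bibitem{Exp} P. M. Preiss \emph{et al.}, arXiv:1504.05250; M. Gall \emph{et al.}, Nature \textbf{589}, 40 (2021).
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{Gong} Z. Gong, N. Yoshioka, N. Shibata, and R. Hamazaki, Phys. Rev. Lett. \textbf{124}, 210606 (2020).
\end{thebibliography}
\end{document}
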